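\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
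\newtheorem{theorem}{Theorem}

\begin{document}

\title[Breathers beyond integrability]{\bf Breathers on a cnoidal wave background beyond integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using spatial dynamics, we continue every bright and every dark breather of the Korteweg--de Vries (KdV) equation on a cnoidal wave to the generalized KdV equation with any smooth nonlinearity that is $\epsilon$-close to the quadratic one. The new solutions are smooth, exactly time-periodic in a moving frame, and $\mathcal{O}(\epsilon)$-close to the KdV breather on the whole line, up to a slow phase drift. For polynomial perturbations, we determine when the continuation can be asymptotic to a periodic traveling wave. This happens if and only if the perturbed equation is the integrable Gardner equation. In all other cases, every continuation has tails of size at least a constant times $\epsilon$ on both sides of the core.
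\end{abstract}

\maketitle

\section{Introduction}

A solitary wave that travels through a periodic wavetrain forms a dislocation, which moves with a constant mean speed and oscillates periodically in its own frame. For the Korteweg--de Vries (KdV) equation, these patterns are given by exact solutions. Hoefer, Mucalica, and Pelinovsky \cite{HMP} obtained them in real form from the Darboux transformation and showed that they make up two families: bright breathers, which overtake the cnoidal wave, and dark breathers, which lag behind it.

The Darboux transformation is lost under almost any change of the equation. The purpose of this paper is to find out what then remains of the breathers. We do so for the generalized KdV equation.

The question is motivated by experiments. Traveling breathers of both types were observed in a viscous fluid conduit \cite{Mao}, a system which is not known to be integrable. Bright breathers of the conduit and Benjamin--Bona--Mahony equations were computed numerically in \cite{Chandramouli}, where the existence of KdV-like bright and dark breathers without integrability was raised as a problem for future work. The difficulty is that infinitely many harmonics of the breather frequency resonate with linear waves on the cnoidal background.

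We find that all KdV breathers survive, with no smallness assumption on the breather or on the background and no nonresonance condition. The resonances produce small tails on top of the cnoidal wave, and the tails stay small for all $x$ and $t$. We also find that the tails are unavoidable. If the perturbation is a polynomial of degree four or higher, then no KdV breather continues without them.

Exact soliton--cnoidal wave solutions go back to \cite{Kuznetsov}. Their multi-soliton versions were studied in \cite{Bertola}, and analogous solutions are now known for the Benjamin--Ono equation \cite{Chen} and for the modified KdV equations \cite{Girotti,Mucalica,Weikard}. All these equations are integrable. Nonlinear stability of the KdV cnoidal wave under localized perturbations was proved recently in \cite{Bukieda}.

For non-integrable wave equations, breathers with small tails were constructed by spatial dynamics in \cite{Groves,Lu,Gomide} and, on long finite intervals in periodic media, in \cite{Dohnal}. Those solutions have small amplitude and sit on the zero background. Nonpersistence of sine-Gordon breathers was proved in \cite{Birnir,Denzler93,Denzler95,Denzler97}. The Gardner equation is known to be singled out among generalized KdV equations by elastic collisions of small solitons \cite{Munoz}.

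Compared to these works, we treat a periodic background of arbitrary amplitude. To the best of our knowledge, neither existence nor nonpersistence of such breathers has been proved before for a non-integrable equation of KdV type. Several ideas are borrowed. The use of reversibility and of a definite conserved quantity to control the tails comes from \cite{Groves,Lu}. The study of a single breather through its high harmonics comes from \cite{Denzler97}, and number theory was applied to a persistence obstruction in \cite{Denzler95}. Our treatment of the phase is related to the bundle coordinates of \cite{Jin}. The new steps are to show that the energy flux is definite on all resonant modes when the frame moves with a breather speed, and to reduce the obstruction for every breather to one computation on a rational solution of the KdV equation.

The paper is organized as follows. Section \ref{sec-main} describes the main results. Eigenfunctions of the Lax pair are collected in Section \ref{sec-lax}. The spatial dynamics near the cnoidal wave and near the breather are studied in Sections \ref{sec-spatial} and \ref{sec-linear}. Breathers are constructed in Section \ref{sec-exist}. The Melnikov integrals are analyzed in Section \ref{sec-melnikov} and are used in Section \ref{sec-tails} to bound the tails from below. Section \ref{sec-concl} concludes the paper.

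\section{Main results}
\label{sec-main}

We consider the generalized KdV equation
\begin{equation}
\label{gkdv}
u_t + f(u)_x + u_{xxx} = 0.
\end{equation}
The KdV equation corresponds to $f_0(u) := 3u^2$ and has the Lax pair
\begin{equation}
\label{lax}
-v_{xx} - uv = \lambda v, \qquad v_t = (4\lambda - 2u) v_x + u_x v.
\end{equation}
Fix the modulus $k \in (0,1)$. We use the standard notation $K$, $K'$, $E$ for the complete elliptic integrals, $\Theta$, $H$, $Z$ for Jacobi's theta, eta, and zeta functions, and $\ns := 1/\sn$, see \cite{Byrd}. The cnoidal wave is $\phi(x - c_0t)$ with $\phi := 2k^2\cn^2$ and $c_0 := 4(2k^2-1)$. Its Lax spectrum is $[\lambda_1,\lambda_2] \cup [\lambda_3,\infty)$, and we write
\[
\lambda_1 = -k^2, \quad \lambda_2 = 1-2k^2, \quad \lambda_3 = 1-k^2, \quad R(\lambda) := \prod_{j=1}^3 (\lambda - \lambda_j).
\]

By Theorems 1 and 2 of \cite{HMP}, the KdV equation has the solutions
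\begin{equation}
\label{breather}
B = 2\Big[k^2 - 1 + \frac{E}{K}\Big] + 2\partial_x^2 \log \tau, \qquad
\tau(y,\xi) := \Theta(y+a) e^{\kappa \xi} + \Theta(y-a) e^{-\kappa \xi},
\end{equation}
where $y = x - c_0t$ and $\xi = x - ct$. The parameters are given in terms of $\alpha \in (0,K)$ by
\begin{align*}
&\text{bright:} && a = \alpha, && \lambda_0 = \lambda_3 - \frac{\dn^2\alpha}{\cn^2\alpha}, && \kappa = \frac{\sn\alpha \dn\alpha}{\cn\alpha} - Z(\alpha) > 0, \\
&\text{dark:} && a = -\alpha, && \lambda_0 = \lambda_3 - k^2\sn^2\alpha, && \kappa = Z(\alpha) > 0,
\end{align*}
and
\begin{equation}
\label{sigma}
\sigma := c - c_0 = 4 \sgn(a) \frac{\sqrt{-R(\lambda_0)}}{\kappa}.
\end{equation}
The breather $B$ is $2K$-periodic in $y$ and is even under $(x,t) \mapsto (-x,-t)$. It converges to $\phi(y \pm a)$ as $\xi \to \pm\infty$ at the rate $e^{-2\kappa|\xi|}$, with all derivatives. \emph{Throughout the paper, $B$ is an arbitrary fixed bright or dark breather.} Constants $C$ may depend on $B$, and on the polynomial $g$ introduced below.

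We look for solutions of (\ref{gkdv}) that are $2K$-periodic in $y$ in the coordinates
\begin{equation}
\label{coords}
\xi = x - ct, \qquad y = \xi + \sigma t.
\end{equation}
Equivalently, they have the time period $T := 2K/|\sigma|$ in the frame moving with speed $c$. The \emph{state} of such a solution at the position $\xi$ is
\begin{equation}
\label{state}
\bu(\xi) := (u,p,q)(\cdot,\xi), \qquad p := u_x, \quad q := u_{xx} + f(u) - cu.
\end{equation}
With $\T := \R/2K\Z$, it is measured in the norm $\|\cdot\|$ of $X := X^0$, where
\[
X^s := H^{s+2/3}(\T) \times H^{s+1/3}(\T) \times H^s(\T).
\]
This norm controls $\sup|u|$. We write $\bB(\xi)$ for the state of $B$, computed with $f_0$, and $S_\theta$ for the translation $y \mapsto y + \theta$.

We call a solution $u$ of (\ref{gkdv}) a \emph{$\delta$-continuation} of $B$ if $\bu \in C(\R,X)$ and there is $\theta \in C^1(\R)$ with $\theta(0) = 0$ such that
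\begin{equation}
\label{close}
\|\bu(\xi) - S_{\theta(\xi)} \bB(\xi)\| + |\theta'(\xi)| \leq \delta \quad \text{for all } \xi \in \R.
\end{equation}
Here we allow the speed and the period to change: the state of $u$ may be formed with any pair $(\tilde c,\tilde\sigma)$ within distance $\delta$ of $(c,\sigma)$. Let $\mathcal{P} \subset X$ be the set of states of all traveling waves of (\ref{gkdv}) with the same periodicity as $u$. The \emph{tail size} of $u$ is
\[
\rho(u) := \liminf_{|\xi| \to \infty} \dist(\bu(\xi),\mathcal{P}).
\]
It vanishes if $u$ approaches a periodic traveling wave on at least one side.

Our first result, Theorem \ref{th-exist}, states that if $f$ is smooth and is $\epsilon$-close to $f_0$ in $C^4$, with $\epsilon$ small, then (\ref{gkdv}) has a smooth $C\epsilon$-continuation of $B$. Our second result, Theorem \ref{th-tails}, concerns $f(u) = 3u^2 + \epsilon g(u)$ with a polynomial $g$ and small $\epsilon \neq 0$:
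\begin{itemize}
\item If $\deg g \leq 3$, there is a $C|\epsilon|$-continuation with $\rho(u) = 0$.
\item If $\deg g \geq 4$, every $\delta_0$-continuation has $\rho(u) \geq C^{-1}|\epsilon|$, where $\delta_0 > 0$ does not depend on $\epsilon$.
\end{itemize}
In the second case, the smallest possible tail is therefore of exact order $|\epsilon|$.

\section{Eigenfunctions of the Lax pair}
\label{sec-lax}

For the cnoidal wave, system (\ref{lax}) has the solutions
\begin{equation}
\label{lame}
v = \frac{\Theta(y+\beta)}{\Theta(y)} e^{-\zeta y + \Omega t}, \qquad
\lambda = \lambda_3 - \ns^2\beta, \quad \zeta = \frac{H'(\beta)}{H(\beta)}, \quad \Omega = 2\frac{d\lambda}{d\beta}.
\end{equation}
These are the eigenfunctions in \cite[Sections 4 and 5]{HMP} with the parameter shifted by $iK'$. The standard identities for Jacobi functions give
\begin{equation}
\label{derivs}
\Omega^2 = -16R(\lambda), \quad \Omega'(\beta) = -4R'(\lambda), \quad \zeta'(\beta) = \lambda - \lambda_*, \quad \lambda_* := \frac{E}{K} - k^2.
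\end{equation}
In the coordinates (\ref{coords}), the exponent of $v^2$ is
\begin{equation}
\label{exponent}
-2\zeta y + 2\Omega t = \frac{i\pi N}{K} y + \nu \xi = \frac{i\pi N}{K}(y - \xi) - 2\zeta\xi,
\end{equation}
where
\[
N(\beta) := \frac{2K}{i\pi\sigma}(\Omega - \sigma\zeta), \qquad \nu(\beta) := -\frac{2\Omega}{\sigma}.
\]
Hence $v^2$ has the periodicity of the breather if and only if $N \in \Z$. By (\ref{derivs}),
\begin{equation}
\label{poly}
(\Omega - \sigma\zeta)'(\beta) = -P(\lambda), \qquad P(\lambda) := 4R'(\lambda) + \sigma(\lambda - \lambda_*).
\end{equation}
The following proposition uses the special value (\ref{sigma}) of the speed.

\begin{proposition}
\label{prop-P}
The quadratic polynomial $P$ has no zeros in the Lax spectrum and is positive on $[\lambda_3,\infty)$. If $\lambda \in (\lambda_1,\lambda_2)$, then $N \notin \Z$.
\end{proposition}

\begin{proof}
The sets $(-\infty,\lambda_1]$, $[\lambda_1,\lambda_2]$, and $[\lambda_2,\lambda_3]$ are parametrized monotonically by $\beta$ in $(0,K]$, $K + i[0,K']$, and $iK' + [0,K]$, respectively. On the last segment, $\zeta(iK' + r) = Z(r) - \frac{i\pi}{2K}$. Thus $N(K) = 0$ and $N(K+iK') = N(iK') = 1$, so that $\re(\Omega - \sigma\zeta)$ vanishes at the three band edges.

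The point $\lambda_0$ corresponds to $\beta_0 = K - \alpha$ for the bright breather and to $\beta_0 = iK' + \alpha$ for the dark one. In both cases $\re\zeta(\beta_0) = \kappa$ and $\Omega(\beta_0) = \sigma\kappa$, so $\re(\Omega - \sigma\zeta)$ also vanishes at $\beta_0$. By Rolle's theorem and (\ref{poly}), $P$ has a zero in each of $(\lambda_0,\lambda_1)$ and $(\lambda_2,\lambda_3)$ in the bright case, and in each of $(\lambda_2,\lambda_0)$ and $(\lambda_0,\lambda_3)$ in the dark case. These are all its zeros, and its leading coefficient is $12$.

Consequently, the real function $N$ increases strictly from $0$ to $1$ along $K + i[0,K']$. Any other $\beta$ with the same $\lambda$ gives $\pm N$ modulo integers.
\end{proof}

\begin{remark}
Differentiating $\sigma = \Omega/\re\zeta$ along the breather family gives
\[
\frac{dc}{d\lambda_0} = -\frac{2P(\lambda_0)}{\sigma\kappa^2} < 0
\]
in both cases. This is the monotonicity of the speeds conjectured in \cite{HMP}. Zero counting of this kind is standard in finite-gap theory, see \cite{Teschl}.
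\end{remark}

We also need the complex zeros of $\tau$. They are given by $\xi = \xi_0(y)$, where
\begin{equation}
\label{polar}
\xi_0(y) := \frac{1}{2\kappa}\Big[ i\pi + \log\frac{\Theta(y-a)}{\Theta(y+a)} \Big], \qquad \chi(y) := y - \xi_0(y),
\end{equation}
and the logarithm is continued analytically from its real values on $\R$. Set $y_* := K + iK'$ for the bright breather and $y_* := 0$ for the dark one.

\begin{proposition}
\label{prop-psi}
We have
\begin{equation}
\label{chi}
\chi'(y) = \frac{\sigma/4}{\lambda_3 - \lambda_0 - \ns^2(y - y_*)} = -\frac{\sigma}{4}(y-y_*)^2 + \mathcal{O}((y-y_*)^4).
\end{equation}
For small complex $\beta \neq 0$, system (\ref{lax}) with $u = B$ and $\lambda = \lambda(\beta)$ has the solution
\begin{equation}
\label{psi}
\psi = \frac{\tau(y+\beta,\xi+\gamma)}{\tau(y,\xi)} e^{-\zeta y + \Omega t}, \qquad
\gamma(\beta) := \beta - \int_0^\beta \chi'(y_* + r)\,dr.
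\end{equation}
\end{proposition}

\begin{proof}
The addition formula for $Z$ gives
\[
\kappa\chi'(y) = \kappa + Z(a) - \frac{k^2 \sn a \cn a \dn a \sn^2 y}{1 - k^2\sn^2 a \sn^2 y}.
\]
Substituting the values of $a$, $\kappa$, and $\sigma$, and using $\ns(y - K - iK') = -k\cn y/\dn y$ in the bright case, we obtain (\ref{chi}).

In \cite{HMP}, $B$ is the Darboux transform of $\phi(y - y_* + iK')$ by a sum $v_0 = v_+ + v_-$ of two Floquet solutions at $\lambda_0$, with $v_\pm/v_0 = \Theta(y \pm a)e^{\pm\kappa\xi}/\tau$. The correspondingly translated solution (\ref{lame}) is proportional to
\[
\tilde v = \frac{H(y - y_* + \beta)}{H(y - y_*)} e^{-\zeta y + \Omega t}.
\]
Its Darboux transform is
\[
\tilde v_x - \tilde v\, \partial_x \log v_0 = \sum_\pm \frac{v_\pm}{v_0}\big(\tilde v_x - \tilde v\, \partial_x\log v_\pm\big).
\]
Each bracket has the multipliers of (\ref{lame}) under $y \mapsto y + 2K$ and $y \mapsto y + 2iK'$. Its poles at $y_*$ cancel, and its only other pole is a simple one at $iK' \mp a$. It therefore equals $A_\pm \Theta(y \pm a + \beta)e^{-\zeta y + \Omega t}/\Theta(y \pm a)$. Comparing residues yields
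\[
\frac{A_+}{A_-} = \frac{\Theta(y_* - \beta + a)\Theta(y_* - a)}{\Theta(y_* - \beta - a)\Theta(y_* + a)} = e^{2\kappa[\xi_0(y_*) - \xi_0(y_* - \beta)]} = e^{2\kappa\gamma},
\]
since $\chi'$ is even about $y_*$. This gives (\ref{psi}).
\end{proof}

\section{Spatial dynamics near the cnoidal wave}
\label{sec-spatial}

In the coordinates (\ref{coords}), we have $\partial_x = \partial_\xi + \partial_y$ and $\partial_t + c\partial_x = \sigma\partial_y$. Equation (\ref{gkdv}) becomes
\begin{equation}
\label{system}
\bu' = \F(\bu) := -\partial_y\bu + \big(p,\; q + cu - f(u),\; -\sigma u_y\big),
\end{equation}
where the prime on a state denotes $d/d\xi$. For $\bu \in C(\R,X)$, the equation holds in $X^{-1}$. We write $\F_0$ when $f = f_0$. The system commutes with $S_\theta$ and is reversible with respect to
\[
\RR(u,p,q)(y) := (u,-p,q)(-y).
\]
It has three conserved quantities, the averaged fluxes of mass, momentum, and energy:
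\begin{gather*}
I_0 := \int_\T q\,dy, \qquad
I_1 := \int_\T \Big[\frac{p^2}{2} - uq - \frac{cu^2}{2} + \int_0^u f(s)\,ds \Big] dy, \\
I_2 := \int_\T \Big[\frac{q^2}{2} + \sigma u_y p\Big] dy.
\end{gather*}
Indeed, $\partial_x$ of each integrand is a $y$-derivative. For solutions in $C(\R,X)$, we mollify in $y$ and use $\int_\T u_y f(u)\,dy = 0$ for $u \in H^{2/3}(\T)$. The three functionals are continuous on $X$ and invariant under $S_\theta$ and $\RR$.

Let $\Phi := \bB(+\infty)$. In this section, we write $\phi$ for its first component $\phi(y+a)$. Since $\phi'' + 3\phi^2 - c_0\phi$ equals a constant $b_0$, we have $\Phi = (\phi,\phi',b_0 - \sigma\phi)$. For $f = f_0$, this equilibrium is a critical point of $I_2 - \sigma I_1 - b_0 I_0$. The Hessian, extended to complex vectors $\bv = (u,p,q)$, is
\begin{equation}
\label{Q}
Q(\bv) = \int_\T \Big[ |q + \sigma u|^2 + 2\sigma\re(u_y\bar p) - \sigma|p|^2 - \sigma(6\phi - c_0)|u|^2 \Big] dy.
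\end{equation}
Set $\A := \F_0'(\Phi)$, with the domain $X^1$. Differentiating the conservation laws at $\Phi$ shows that $\A$ is skew-symmetric with respect to $Q$, and that $dI_0(\Phi)$ and $dI_1(\Phi)$ annihilate its range.

We compare $\A$ with the operator $\A_0$ that vanishes on constants and equals $-\partial_y\bv + (p,q,-\sigma u_y)$ on vectors of mean zero. For $n \neq 0$ and $j \in \{0,\pm1\}$, its eigenvectors and eigenvalues are
\[
\be_{n,j} = \frac{(1,d,d^2)}{|d|^2} e^{i\pi ny/K}, \qquad \nu^0_{n,j} = -\frac{i\pi n}{K} + d, \qquad d = i e^{2\pi ij/3}\Big(\frac{\pi\sigma n}{K}\Big)^{1/3},
\]
with the real cube root. Together with three constant vectors $\be_{0,j}$, they form an orthonormal basis for an equivalent norm on the complexified $X$. Let $\Pi^0_s$, $\Pi^0_c$, $\Pi^0_u$ be the stable, center, and unstable projections of $\A_0$. All three have infinite rank.

The group $S_\theta$ is not continuous in operator norm. The following proposition provides a substitute that commutes with $\A$.

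\begin{proposition}
\label{prop-basis}
There are $n_0$ and an isomorphism $\mathcal{T}$ of $X$, with $\mathcal{T} - I$ compact, such that $\bff_{n,j} := \mathcal{T}\be_{n,j}$ are root vectors of $\A$. For $|n| > n_0$, they are eigenvectors with eigenvalues $\nu^0_{n,j} + \mathcal{O}(|n|^{-1/3})$, and the remaining ones span an invariant subspace.

Let $\tilde S_\theta$ multiply $\bff_{n,j}$ by $e^{i\pi n\theta/K}$ for $|n| > n_0$ and fix the other $\bff_{n,j}$. Then $U_\theta := S_\theta\tilde S_{-\theta}$ is a real invertible operator, periodic in $\theta$ and of class $C^2$ in operator norm.
\end{proposition}

\begin{proof}
Up to a finite-rank term on the constants, $\A_1 := \A - \A_0$ maps $\bv$ to $(0,(c - 6\phi)u,0)$. With $\langle m\rangle := 1 + |m|$, its matrix entries satisfy
\[
|(\A_1\be_{n,j},\be_{m,l})| \leq C\langle m\rangle^{-1/3}\langle m-n\rangle^{-7}.
\]
For large $|n|$ and $(m,l) \neq (n,j)$, we have $|\nu^0_{n,j} - \nu^0_{m,l}| \geq C^{-1}\langle m-n\rangle$. This follows from $|n^{1/3} - m^{1/3}| \leq C|n-m||n|^{-2/3}$ and, for $l \neq j$, from the fact that $e^{2\pi ij/3} - e^{2\pi il/3}$ is not real.

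We seek an eigenvector $\bff = \be_{n,j} + \sum_{(m,l) \neq (n,j)} r_{m,l}\be_{m,l}$ by solving
\[
\nu = \nu^0_{n,j} + (\A_1\bff,\be_{n,j}), \qquad r_{m,l} = \frac{(\A_1\bff,\be_{m,l})}{\nu - \nu^0_{m,l}}.
\]
Since $\langle m\rangle^{-1/3}\langle m-n\rangle^{-1} \leq C|n|^{-1/3}$, this system is a contraction for large $|n|$ in the norm $|\nu - \nu^0_{n,j}| + \sup\langle m-n\rangle^5|r_{m,l}|$. Its solution satisfies
\begin{equation}
\label{decay}
|\nu - \nu^0_{n,j}| + \langle m-n\rangle^5|r_{m,l}| \leq C|n|^{-1/3}.
\end{equation}

By Schur's test, replacing $\be_{n,j}$ by $\bff$ for $|n| > n_0$ is a small compact perturbation of the identity. Hence these eigenvectors span a closed invariant subspace of finite codimension. After increasing $n_0$, their eigenvalues differ from those of the operator induced on the quotient, and the Riesz projection gives an invariant complement. A basis of root vectors in this complement completes the definition of $\mathcal{T}$.

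Root vectors are smooth, so (\ref{decay}) and Schur's test show that $S_\theta\mathcal{T}S_{-\theta}$ is $C^2$ in norm. We have $U_\theta = (S_\theta\mathcal{T}S_{-\theta})L_\theta\mathcal{T}^{-1}$, where $L_\theta$ acts as $S_\theta$ on the modes $|n| \leq n_0$ and as the identity on the others. Hence $U_\theta$ is $C^2$. It is real because $\overline{\bff_{n,j}} = \bff_{-n,-j}$ for $|n| > n_0$.
\end{proof}

The following proposition shows that all resonant modes carry flux of the same sign.

\begin{proposition}
\label{prop-center}
The generalized kernel $X_0$ of $\A$ has dimension three. The nonzero imaginary eigenvalues of $\A$ are algebraically simple, and $Q(\bv) \geq C^{-1}\|\bv\|^2$ on the closed span $X_{\rm osc}$ of their eigenvectors. All other eigenvalues are bounded away from $i\R$.
\end{proposition}

\begin{proof}
In this proof, primes denote derivatives in $y$. An eigenvector with eigenvalue $\nu$ corresponds to a solution $w = e^{\nu y}u$ of
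\begin{equation}
\label{ode}
w''' + ((6\phi - c_0)w)' = \sigma\nu w
\end{equation}
with the Floquet multiplier $e^{2K\nu}$. We use the squared-eigenfunction solutions of (\ref{ode}), as in \cite{Bottman}. The elliptic function $\Omega$ takes the value $-\sigma\nu/2$ at three points $\beta_1,\beta_2,\beta_3$. For each of them, (\ref{lax}) implies that $z := v^2|_{t=0}$ satisfies
\begin{equation}
\label{zeq}
z''' + (6\phi - c_0)z' = \sigma\nu z = 4(G'z - Gz'), \qquad G := \lambda - \lambda_2 - \frac{\phi}{2}.
\end{equation}
Hence $w = z'$ solves (\ref{ode}).

Suppose that $\nu \neq 0$ and that the three values $\lambda(\beta_j)$ are distinct. By (\ref{zeq}), a relation $\sum a_jz_j' = 0$ implies $\sum a_jz_j = 0$ and then $\sum a_j\lambda(\beta_j)z_j' = 0$. Iterating, we see that the three solutions are independent. By (\ref{exponent}) and continuity, the multipliers of (\ref{ode}) are $e^{2K\nu}e^{2\pi iN(\beta_j)}$ for every $\nu$. Up to a nonvanishing factor, the characteristic determinant of the periodic eigenvalue problem is thus
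\[
\prod_{j=1}^3 \big(e^{2\pi iN(\beta_j)} - 1\big).
\]
The algebraic multiplicity of an eigenvalue equals its order as a zero of this determinant \cite{Mennicken}. At $\nu = 0$, the points $\beta_j$ are the band edges, where $\Omega' \neq 0$, $N \in \Z$, and $N' \neq 0$ by Proposition \ref{prop-P}. Each factor has a simple zero in $\nu$, so $\dim X_0 = 3$.

Let $\nu \in i\R\setminus\{0\}$ be an eigenvalue, so that $N(\beta_j) \in \Z$ for some $j$. Then $\zeta(\beta_j) \in i\R$ and $\lambda(\beta_j)$ lies in the Lax spectrum. By Proposition \ref{prop-P}, $\lambda(\beta_j) > \lambda_3$. This happens for only one $j$, since $R$ is strictly increasing there. Hence the eigenspace is spanned by
\[
\bv = e^{-\nu y}\big(z',\, z'',\, \sigma\nu z - \sigma z'\big).
\]
Write $\Omega = 4is$, so that $s^2 = R(\lambda)$ and $\sigma\nu = -8is$. We have $G > 0$ and $z'/z = (G' + 2is)/G$, and we normalize $|z| = G$. The Schr\"odinger equation becomes
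\begin{equation}
\label{Geq}
2GG'' - (G')^2 + 4(\phi + \lambda)G^2 = 4R(\lambda).
\end{equation}
Let $[\,\cdot\,]$ denote the mean over $\T$. Then $[G] = \lambda - \lambda_*$, and the $\lambda$-derivative of (\ref{Geq}) gives $[G^2 + 2(\phi + \lambda)G] = R'(\lambda)$. From $z'' = (z')^2/(2z) - 2(\phi + \lambda)z$ and (\ref{Geq}), we obtain
\[
[z\bar z'] = -2is[G], \qquad [z'\bar z''] = -8is[(\phi + \lambda)G].
\]
Multiplying (\ref{zeq}) by $\bar z'$ gives $[|z''|^2 - (6\phi - c_0)|z'|^2] = -\sigma\nu[z\bar z']$. Since $u_y = p - \nu u$, formula (\ref{Q}) yields
\begin{align*}
\frac{Q(\bv)}{2K} &= |\sigma\nu|^2[G^2] - \sigma^2\nu[z\bar z'] - 2\sigma\nu[z'\bar z''] \\
&= 16s^2\big(4[G^2] + \sigma[G] + 8[(\phi + \lambda)G]\big) = 16R(\lambda)P(\lambda) > 0.
\end{align*}
Skew-symmetry now excludes Jordan chains and shows that these eigenvectors are mutually $Q$-orthogonal.

Finally, $Q(\be_{n,0}) \to 6K$ as $|n| \to \infty$, and hence $Q(\bff_{n,0}) \to 6K$. By skew-symmetry, the eigenvalue of $\bff_{n,0}$ is imaginary for large $|n|$. The real parts of the eigenvalues of $\bff_{n,\pm1}$ tend to infinity in modulus. The remaining claims follow because $\{\bff_{n,j}\}$ is a Riesz basis.
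\end{proof}

The functionals $dI_0(\Phi)$ and $dI_1(\Phi)$ are independent. They vanish on $\Phi_y$ and on the root spaces of nonzero eigenvalues. Hence $X_0$ has a basis $\Phi_y,\mathbf{g}_0,\mathbf{g}_1$ with $dI_i(\Phi)\mathbf{g}_j = \delta_{ij}$, and $\A X_0 \subset \operatorname{span}\Phi_y$. Let $\ell$ be the coordinate along $\Phi_y$ in this basis, extended by zero on the other root spaces. It is a root vector of the adjoint operator, so it is given by a smooth function. Define
\[
\ell^\sharp(\bv) := \ell(\bv + \A\bv), \qquad \A^\sharp\bv := \A\bv - \ell^\sharp(\bv)\Phi_y.
\]
Then $\A^\sharp\Phi_y = -\Phi_y$, $\A^\sharp\mathbf{g}_j = 0$, and $\A^\sharp = \A$ on the other root spaces.

Let $\Pi_s$, $\Pi_c$, $\Pi_u$ be the stable, center, and unstable projections of $\A^\sharp$. They commute with $\tilde S_\theta$, as does $\A^\sharp$, and $\ell^\sharp\circ\tilde S_\theta = \ell^\sharp$. The operator $\Pi_u - \Pi^0_u$ is compact. For some $\eta \in (0,\kappa)$ and all $\xi \geq 0$,
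\begin{equation}
\label{tricho}
\|e^{\xi\A^\sharp}\Pi_s\| + \|e^{-\xi\A^\sharp}\Pi_u\| \leq Ce^{-2\eta\xi}, \qquad \|e^{\pm\xi\A^\sharp}\Pi_c\| \leq C.
\end{equation}

From now on, $C^4$ norms are taken on a fixed compact interval whose interior contains $0$ and the closure of the range of $B$. The following proposition describes the nearby traveling waves and the Lyapunov function attached to them.

\begin{proposition}
\label{prop-waves}
Let $f$ be close to $f_0$ in $C^4$, and let $(\iota_0,\iota_1)$ be close to the values of $(I_0,I_1)$ at $\Phi$. There is a locally unique pair $(\Phi_*,\omega)$ near $(\Phi,0)$ such that
\[
\F(\Phi_*) = \omega\partial_y\Phi_*, \qquad I_j(\Phi_*) = \iota_j \;\; (j = 0,1), \qquad \ell(\Phi_* - \Phi) = 0.
\]
It is a Lipschitz function of $(f,\iota_0,\iota_1)$ with values in $X^2 \times \R$. Every element of $\mathcal{P}$ near $\Phi$ is a translate of such a $\Phi_*$. Moreover, there is a conserved functional $\mathcal{E} \geq 0$, invariant under $S_\theta$ and $\RR$, such that for small $\bv$,
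\begin{equation}
\label{coercive}
\mathcal{E}(\Phi_* + \bv) \leq C\|\bv\|^2, \qquad
\|\bv\| \leq C\big(\|(I - \Pi_c)\bv\| + \mathcal{E}(\Phi_* + \bv)^{1/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
Add $\mu_0\mathbf{g}_0 + \mu_1\mathbf{g}_1$ to the right side of the first equation. The linearization in $(\Phi_*,\omega,\mu_0,\mu_1) \in X^1 \times \R^3$ is invertible: the scalar conditions determine the $X_0$-component of $\Phi_*$, the operator $\A$ is invertible on the complement, and the $X_0$-component of the equation determines $(\omega,\mu_0,\mu_1)$. The implicit function theorem applies. The functionals $dI_j(\Phi_*)$ annihilate $\F(\Phi_*)$ and $\partial_y\Phi_*$, so $\mu_0 = \mu_1 = 0$.

The solution $S_{\omega\xi}\Phi_*$ is a traveling wave of spatial period $2K/(1+\omega)$. Conversely, every nonconstant element of $\mathcal{P}$ solves the first equation for some $\omega$, and $p = (1+\omega)u_y$ shows that $\omega$ is small near $\Phi$. This equation is an ordinary differential equation in $y$, which upgrades estimates in $X$ to estimates in $X^2$.

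The same equation shows that $b_* := q + \sigma u/(1+\omega)$ is constant and that $\Phi_*$ is a critical point of $J := I_2 - \frac{\sigma}{1+\omega}I_1 - b_*I_0$. Set
\[
\mathcal{E} := |J - J(\Phi_*)| + |I_0 - \iota_0|^2 + |I_1 - \iota_1|^2.
\]
The first bound in (\ref{coercive}) is immediate. By Proposition \ref{prop-center},
\[
\|\bv\|^2 \leq C\big(|Q(\bv)| + |dI_0(\Phi)\bv|^2 + |dI_1(\Phi)\bv|^2 + \|(I - \Pi_c)\bv\|^2\big).
\]
The second bound follows by Taylor expansion, since $d^2J$ and $dI_j$ are close to $Q$ and $dI_j(\Phi)$.
\end{proof}

\section{Linearization at the breather}
\label{sec-linear}

Define $\mathcal{L}(\xi) := \F_0'(\bB(\xi))$ and
\[
\K(\xi)\bv := \mathcal{L}(\xi)\bv - \ell^\sharp(\bv)\bB_y(\xi) - \A^\sharp\bv.
\]
The operator $\K(\xi)$ maps $X^{-1/3}$ to $X$ with norm $\mathcal{O}(e^{-2\kappa\xi})$ for $\xi \geq 0$. A solution of $\bb' = \A^\sharp\bb + \bh$ on $\R_+$ is given by
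\[
(\G\bh)(\xi) := \int_0^\xi e^{(\xi-s)\A^\sharp}(I - \Pi_u)\bh(s)\,ds - \int_\xi^\infty e^{(\xi-s)\A^\sharp}\Pi_u\bh(s)\,ds.
\]
Let $\Pi^{>n}$ be the projection onto the modes $\be_{m,0}$ with $|m| > n$. It commutes with $\RR$. The boundary condition at $\xi = 0$ uses the projection
\[
\mathcal{B}_n := \tfrac12(I - \RR) + \tfrac12(I + \RR)\Pi^{>n}.
\]
The first term imposes reversibility, and the second will make the solution smooth.

\begin{proposition}
\label{prop-linear}
If $n$ is large enough, the problem
\begin{equation}
\label{linear}
\bb' = (\A^\sharp + \K)\bb + \mathbf{k}, \qquad \mathcal{B}_n\bb(0) = \mathbf{d},
\end{equation}
has a bounded linear solution operator from $L^1(\R_+,X) \times \mathcal{B}_nX$ to $C_b(\R_+,X)$.
\end{proposition}

\begin{proof}
For $(\bh,\mathbf{a}) \in L^1(\R_+,X) \times X$, put $\bb = e^{\xi\A^\sharp}(I - \Pi_u)\mathbf{a} + \G\bh$ and
\[
\mathcal{S}_n(\bh,\mathbf{a}) := (\bh - \K\bb,\; \mathcal{B}_n\bb(0)).
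\]
We need a bounded right inverse of $\mathcal{S}_n$.

\emph{Step 1: finite codimension.} The function $\bb$ is bounded in $X$, and $\bb'$ is locally integrable in $X^{-1}$. By the Aubin--Lions--Simon lemma \cite{Simon}, the map $(\bh,\mathbf{a}) \mapsto \K\bb \in L^1(\R_+,X)$ is compact. Since $\RR$ exchanges $\Pi^0_s$ and $\Pi^0_u$, the operator $\mathcal{B}_n(I - \Pi^0_u)$ has the right inverse $2\Pi^0_s + \Pi^0_c$ on $\mathcal{B}_nX$. Thus $\mathcal{S}_n$ is a compact perturbation of a right-invertible triangular operator. Its range is closed and has finite codimension, and it has a bounded right inverse if the annihilator of the range is trivial.

\emph{Step 2: the annihilator.} Let $(\bz,\bz_0) \in L^\infty(\R_+,X^*) \times \mathcal{B}_n^*X^*$ annihilate the range. Varying $\bh$ gives
\begin{align*}
\bz(s) = {}& \int_s^\infty \big(e^{(\xi-s)\A^\sharp}(I - \Pi_u)\big)^*\K^*\bz\,d\xi \\
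& - \int_0^s \big(e^{(\xi-s)\A^\sharp}\Pi_u\big)^*\K^*\bz\,d\xi + \big(e^{-s\A^\sharp}\Pi_u\big)^*\bz_0.
\end{align*}
By (\ref{tricho}), $\bz$ is continuous and decays exponentially. Testing with smooth $\bb$ of compact support in $[0,\infty)$ gives $-\bz' = (\A^\sharp + \K)^*\bz$ and $\bz(0) = \bz_0$. The finite-dimensional spaces of such $\bz$ decrease with $n$, so they are eventually constant. For large $n$, therefore, $\bz(0)$ lies in the ranges of all $\mathcal{B}_m^*$, that is, $\RR^*\bz(0) = -\bz(0)$.

Since $\bB_y' = \mathcal{L}\bB_y$, the bounded function $\langle\bz,\bB_y\rangle$ satisfies
\[
\langle\bz,\bB_y\rangle' = \ell^\sharp(\bB_y)\langle\bz,\bB_y\rangle, \qquad \ell^\sharp(\bB_y) \to 1.
\]
It must vanish, and so $-\bz' = \mathcal{L}^*\bz$. We extend $\bz$ to $\R$ by $\bz(-\xi) = -\RR^*\bz(\xi)$. In the $L^2$ pairing, the adjoint system says that $\bz = (z_{xx},-z_x,z)$, where
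\begin{equation}
\label{adjoint}
z_t + 6Bz_x + z_{xxx} = 0, \qquad z(-x,-t) = -z(x,t).
\end{equation}

For small $\mu \neq 0$ of either sign, $z_\mu := e^{\mu\xi}z \in L^2(\T\times\R)$ satisfies
\[
\big(\sigma\partial_y + (\partial_x - \mu)^3\big)z_\mu = (c - 6B)(\partial_x - \mu)z_\mu.
\]
If $i\varkappa$ is the symbol of $\partial_x$, the symbol on the left has the real part $3\mu\varkappa^2 - \mu^3$. We gain two $x$-derivatives and lose one. By iteration, all $x$-derivatives of $z_\mu$ are in $L^2$, and then so are all $y$-derivatives.

Let $\mathcal{Z}$ be the space of smooth solutions of (\ref{adjoint}) that are $2K$-periodic in $y$ and decay exponentially in $\xi$ with all derivatives. We have shown that the annihilator embeds in $\mathcal{Z}$. Conversely, if $z \in \mathcal{Z}$, then $\langle\bz,\bB_y\rangle$ is constant and hence zero, and integration by parts shows that $(\bz,\bz(0))$ annihilates the range. In particular, $\dim\mathcal{Z} < \infty$.

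\emph{Step 3: $\mathcal{Z}$ is trivial.} Let $\mathcal{J} := \partial_x^3 + 4B\partial_x + 2B_x$ be the Lenard operator. Since $B$ solves the KdV equation, we have the operator identity
\begin{equation}
\label{lenard}
(\partial_t + \partial_x^3 + 6\partial_x B)\mathcal{J} = \mathcal{J}(\partial_t + \partial_x^3 + 6B\partial_x).
\end{equation}
For $z \in \mathcal{Z}$, we have $\frac{d}{dt}\int_\R z\,dx = 6\int_\R B_xz\,dx$. The right side is constant because $B_x$ solves the linearized equation, while $\int_\R z\,dx$ is periodic in $t$. Hence
\[
\int_\R \mathcal{J}z\,dx = -2\int_\R B_xz\,dx = 0.
\]
It follows that $\int_{-\infty}^x \mathcal{J}z\,dx$ decays at both ends and is odd. By (\ref{lenard}), it belongs to $\mathcal{Z}$.

If $\mathcal{Z} \neq \{0\}$, this linear map of $\mathcal{Z}$ has a complex eigenvector, so that $\mathcal{J}z = -4\lambda z_x$ for some $\lambda \in \mathbb{C}$. The first integral
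\[
2zz_{xx} - z_x^2 + 4(B + \lambda)z^2
\]
of this ordinary differential equation vanishes by decay. At $(x,t) = (0,0)$, oddness gives $z = z_{xx} = 0$, and therefore $z_x = 0$. Thus $z(\cdot,0) = 0$. The $L^2$ estimate for (\ref{adjoint}) gives $z = 0$, a contradiction.
\end{proof}

\section{Existence of bright and dark breathers}
\label{sec-exist}

The following theorem is our first main result.

\begin{theorem}
\label{th-exist}
Let $B$ be any bright or dark breather (\ref{breather}). There are $\epsilon_0, C > 0$ such that, for every $f \in C^\infty(\R)$ with $\epsilon := \|f - f_0\|_{C^4} \leq \epsilon_0$, equation (\ref{gkdv}) has a $C\epsilon$-continuation $u \in C^\infty(\R^2)$ of $B$. It satisfies
\[
u(x + cT,t + T) = u(x,t) = u(-x,-t)
\]
with the same $c$ and $T$ as $B$, and $\limsup_{|\xi|\to\infty}\dist(\bu(\xi),\mathcal{P}) \leq C\epsilon$.
\end{theorem}

\begin{proof}
We may assume $\epsilon > 0$. Take $(\Phi_*,\omega)$ from Proposition \ref{prop-waves} with the unperturbed values of $\iota_0,\iota_1$, so that $\|\Phi_* - \Phi\|_{X^2} + |\omega| \leq C\epsilon$. With $\bB_* := \bB + \Phi_* - \Phi$, we seek the solution for $\xi \geq 0$ in the form
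\begin{equation}
\label{ansatz}
\bu = S_\theta\bB_* + U_\theta\bb, \qquad \theta(\xi) = \omega\xi + \int_0^\xi \ell^\sharp(\bb)\,ds.
\end{equation}
Thus $\bu = S_\theta(\bB_* + \bv)$ with $\bv = \tilde S_{-\theta}\bb = S_{-\theta}U_\theta\bb$. System (\ref{system}) becomes
\[
\bv' + \theta'\partial_y\bv = (\A^\sharp + \K)\bv + \mathbf{r} + \mathbf{n}(\bv),
\]
where
\begin{align*}
\mathbf{r} &:= \F(\bB_*) - \F_0(\bB) - \omega\partial_y\bB_*, \\
\mathbf{n}(\bv) &:= \F(\bB_* + \bv) - \F(\bB_*) - \mathcal{L}\bv - \ell^\sharp(\bv)\partial_y(\Phi_* - \Phi).
\end{align*}
The residual vanishes if $\bB$ is replaced by $\Phi$, so $\|\mathbf{r}\|_{X^1} \leq C\epsilon e^{-2\kappa\xi}$. Since $H^{2/3}(\T)$ is an algebra, $\mathbf{n}(0) = 0$ and $\|d\mathbf{n}(\bv)\| \leq C(\epsilon + \|\bv\|)$. Since $\tilde S_\theta$ commutes with $\A^\sharp$, the equation for $\bb$ is
\begin{equation}
\label{beq}
\bb' = (\A^\sharp + \K)\bb + \mathcal{N},
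\end{equation}
where
\[
\mathcal{N} := U_\theta^{-1}\Big\{ S_\theta\big[\mathbf{r} + \K\bv + \mathbf{n}(\bv)\big] - \big(\omega + \ell^\sharp(\bb)\big)\frac{dU_\theta}{d\theta}\bb \Big\} - \K\bb.
\]
We impose the boundary condition $\mathcal{B}_n\bb(0) = \mathbf{d} := \mathcal{B}_n(\Phi - \Phi_*)$, with $n$ from Proposition \ref{prop-linear}.

\emph{Step 1: a truncated problem.} Set $\delta := \epsilon^{2/3}$. In $\mathcal{N}$ and in the formula for $\theta$, replace $\bb$ by its radial retraction onto the ball of radius $\delta$. Then $|\theta(\xi)|e^{-2\kappa\xi} \leq C\delta$. Conjugation of $\K$ and $\mathbf{n}$ by $S_\theta$ only translates their smooth coefficients. Together with Proposition \ref{prop-basis}, this shows that the truncated $\mathcal{N}$ is Lipschitz in $(\theta,\bb)$ with constant $C\delta$ and satisfies
\begin{equation}
\label{Nbound}
\|\mathcal{N}\| \leq C(\epsilon e^{-2\kappa\xi} + \delta^2).
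\end{equation}

Consider the map $\bb \mapsto \G\mathcal{N} + \bb_1$, where $\bb_1$ is the solution of (\ref{linear}) with the data $(\K\G\mathcal{N},\, \mathbf{d} - \mathcal{B}_n(\G\mathcal{N})(0))$. By (\ref{tricho}) and Proposition \ref{prop-linear}, it has the Lipschitz constant $C\delta$ in the norm $\sup_{\xi \geq 0} e^{-\eta\xi}\|\bb(\xi)\|$. Its fixed point solves the truncated problem. By (\ref{Nbound}),
\begin{equation}
\label{apriori}
\|(I - \Pi_c)\bb(\xi)\| \leq C\epsilon, \qquad \|\Pi_c\bb(\xi)\| \leq C(\epsilon + \epsilon^{4/3}\xi).
\end{equation}

\emph{Step 2: removal of the truncation.} Let $L := \epsilon^{-1/3}$. On $[0,L]$ we have $\|\bb\| \leq C\epsilon < \delta$. For $\xi \geq L$ we have $\|\bB_* - \Phi_*\| \leq C\epsilon$, and so (\ref{coercive}) gives $\mathcal{E}(\bu(L)) \leq C\epsilon^2$. As long as $\|\bb\| \leq \delta$, the function (\ref{ansatz}) solves (\ref{system}) and $\mathcal{E}(\bu)$ is constant. The second bound in (\ref{coercive}) and the first bound in (\ref{apriori}) then give $\|\bb\| \leq C\epsilon < \delta$. By continuity, this holds for all $\xi \geq 0$.

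The boundary condition says that $\mathcal{B}_n(\bu(0) - \bB(0)) = 0$. Hence $\RR\bu(0) = \bu(0)$, and we extend the solution by $\bu(-\xi) := \RR\bu(\xi)$ and $\theta(-\xi) := -\theta(\xi)$. This gives (\ref{close}) with $C\epsilon$ on the right, as well as the bound on the distance to $\mathcal{P}$.

\emph{Step 3: smoothness.} The boundary condition also gives $\Pi^{>n}\bu(0) = \Pi^{>n}\bB(0)$, so $\Pi^0_c\bu(0)$ is smooth. If $\bu \in C(\R,X^s)$, then $\bu' - \A_0\bu \in C(\R,X^{s+1/3})$. We apply Duhamel's formula to $\Pi^0_c\bu$ starting from $\xi = 0$, and to $\Pi^0_s\bu$ and $\Pi^0_u\bu$ starting from the left and right ends of any bounded interval. The last two semigroups are smoothing, so $\bu \in C(\R,X^{s+1/3})$. Induction completes the proof.
\end{proof}

\begin{remark}
Let $f$ be any smooth function with $f''(u_0) \neq 0$. The substitution
\[
u = u_0 + \frac{6\mu^2}{f''(u_0)}\, w\big(\mu(x - f'(u_0)t),\mu^3t\big)
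\]
gives (\ref{gkdv}) for $w$ with the nonlinearity $3w^2 + \mathcal{O}(\mu^2)$. Hence every generalized KdV equation with a smooth, non-affine $f$ has bright and dark breathers of amplitude $\mathcal{O}(\mu^2)$ with tails of amplitude $\mathcal{O}(\mu^4)$.
\end{remark}

\section{Melnikov integrals}
\label{sec-melnikov}

In this section, $g$ is a polynomial of degree $m \geq 4$. As $\beta \to 0$,
\begin{equation}
\label{smallbeta}
\zeta = \frac{1}{\beta} + \mathcal{O}(\beta), \qquad \frac{i\pi N}{K} = \frac{8}{\sigma\beta^3} + \mathcal{O}(\beta^{-1}).
\end{equation}
For every large positive integer $n$, the equation $N(\beta) = n$ has three small roots. One of them is imaginary, and from now on we denote it by $\beta_n$ and put $\nu_n := \nu(\beta_n) \in i\R\setminus\{0\}$. For $\psi$ given by (\ref{psi}) at $\beta = \beta_n$, define $h_n$ and the Melnikov integral $\mathcal{M}_n$ by
\begin{equation}
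\label{melnikov}
\int_\T g(B)_x\psi^2\,dy = e^{\nu_n\xi}h_n(\xi), \qquad \mathcal{M}_n := \int_\R e^{\nu_n\xi}h_n'(\xi)\,d\xi.
\end{equation}
The function $h_n$ converges exponentially to limits as $\xi \to \pm\infty$.

We call $n$ \emph{regular} if $e^{2K\nu_n} = e^{-4K\zeta(\beta_n)} \neq 1$. The values $\zeta(\beta_n)$ are distinct and $n \asymp |\zeta(\beta_n)|^3$, so the sum of $1/n$ over all $n$ that are not regular converges.

For large $n$, the integral $\mathcal{M}_n$ is governed by a complex point where three zeros of $\tau$ collide. There $B$ is approximated by the rational solution $2\partial_x^2\log(x^3 + 12t)$. The local contribution will be expressed through the polynomial
\begin{equation}
\label{rm}
r_m(w) := \Res_{\varsigma = 0}\; e^{\varsigma}\Big(\frac{w}{\varsigma} + \frac{w^4}{\varsigma^2}\Big)^{m-1}\Big(\frac{1}{\varsigma} + \frac{6w^3}{\varsigma^2} + \frac{4w^6}{\varsigma^3}\Big)\Big(1 + \frac{2w(w-1)}{\varsigma}\Big)^2.
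\end{equation}
The following proposition is the only place where the condition $m \geq 4$ is used.

\begin{proposition}
\label{prop-arith}
If $m \geq 4$, then $r_m$ is not in the range of $\partial_w + 2 + 2w^2$ on $\mathbb{C}[w]$.
\end{proposition}

\begin{proof}
The quotient of $\mathbb{C}[w]$ by this range has the basis $1,w$. The coordinates $M_j \in \Z[\frac12]^2$ of $w^j$ are determined by $M_0 = (1,0)$, $M_1 = (0,1)$, and
\begin{equation}
\label{rec}
2M_{j+2} + 2M_j + jM_{j-1} = 0.
\end{equation}
Define the integers $e_i$ by $(1+v)^{m-1}(4 + 6v + v^2) = \sum_i e_iv^i$. Evaluating the residue gives
\[
r_m = \sum_{i=0}^{m+1} \frac{e_i}{n!}\, w^j\big[4w^2(w-1)^2 + 4nw(w-1) + n(n-1)\big],
\]
where $n = 2m+2-i$ and $j = 4m+2-3i$. By (\ref{rec}), the coordinates of $w^j$ times the square bracket are
\[
D(n,j) := (4 - 2j - 4n)M_{j+1} + (4j + 4 + n^2 - 5n)M_j - 2njM_{j-1}.
\]
We must show that
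\begin{equation}
\label{Cm}
C_m := \sum_i e_i\frac{(2m+2)!}{(2m+2-i)!}\,D(2m+2-i,\,4m+2-3i) \neq 0.
\end{equation}

We reduce modulo a prime $\mathsf{p} \geq 5$. In characteristic $\mathsf{p}$, Jacobson's identity \cite{Jacobson} states that $(\partial_w + h)^{\mathsf{p}} = \partial_w^{\mathsf{p}} + h^{\mathsf{p}} + h^{(\mathsf{p}-1)}$. For $h = 2 + 2w^2$, the right side acts on polynomials as multiplication by $2 + 2w^{2\mathsf{p}}$. Hence $M_{j+2\mathsf{p}} \equiv -M_j$. This relation extends $M_j$ modulo $\mathsf{p}$ to all $j \in \Z$, and (\ref{rec}) remains valid. The recurrence gives
\begin{gather*}
M_2 = (-1,0), \quad M_3 = (-\tfrac12,-1), \quad M_4 = (1,-1), \quad M_5 = (2,1), \\
M_6 = (0,3), \quad M_7 = (-\tfrac92,\tfrac32), \quad M_8 = (-6,-6), \quad M_9 = (\tfrac92,-12),
\end{gather*}
and, in terms of $M := M_{-1}$,
\begin{gather*}
M_{-2} = 2M + (0,2), \quad M_{-3} = 2M + (1,2), \quad M_{-4} = 2M + (\tfrac23,\tfrac43), \\
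M_{-5} = 2M + (\tfrac13,\tfrac53), \quad M_{-6} = \tfrac85M + (\tfrac8{15},\tfrac{22}{15}), \quad M_{-7} = \tfrac65M + (\tfrac25,\tfrac{14}{15}).
\end{gather*}
The last two formulas require $\mathsf{p} \geq 7$.

Suppose that $m \equiv m_0 \pmod{\mathsf{p}}$ with $m_0 \in \{-1,0,\frac32\}$, and that $\mathsf{p} \geq 7$ if $m_0 = \frac32$. The terms of (\ref{Cm}) with $i > 2m_0 + 2$ vanish modulo $\mathsf{p}$. Since $4m - 4m_0 \in 2\mathsf{p}\Z$, we may replace $m$ by $m_0$ in the other terms, up to a common sign. The vector $M$ cancels in each of them, and we obtain the following.
\begin{itemize}
\item If $m_0 = -1$, then $\pm C_m \equiv 4D(0,-2) = (0,-32)$.
\item If $m_0 = 0$, then $(e_0,e_1,e_2) \equiv (4,2,-1)$ and
\begin{align*}
\pm C_m &\equiv 4D(2,2) + 4D(1,-1) - 2D(0,-4) \\
&= 4(-2,0) + 4(2,4) - 2(4,8) = (-8,0).
\end{align*}
\item If $m_0 = \frac32$, then $(e_0,\dots,e_5) \equiv (4,8,\frac72,0,\frac3{32},-\frac1{16})$ and
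\begin{align*}
\pm C_m &\equiv 4D(5,8) + 40D(4,5) + 70D(3,2) + \tfrac{45}{4}D(1,-4) - \tfrac{15}{2}D(0,-7) \\
&= 4(0,48) + 40(0,-6) + 70(0,0) + \tfrac{45}{4}(0,8) - \tfrac{15}{2}(0,4) = (0,12).
\end{align*}
\end{itemize}
If $5$ divides $2m-3$, it also divides $m+1$. Hence $C_m \neq 0$ whenever $m(m+1)(2m-3)$ has a prime factor $\mathsf{p} \geq 5$.

Suppose that there is no such factor. The odd number $2m - 3 \geq 5$ is then a power of $3$ divisible by $9$, so $m$ is divisible by $3$ but not by $9$. Then $m+1$ is a power of $2$ and $m$ is odd. This forces $m = 3$, a contradiction.
\end{proof}

The leading term of $\mathcal{M}_n$ is a combination of values of an Airy function and its derivative, which could vanish by accident. We exclude this by analytic continuation in the spectral parameter.

\begin{proposition}
\label{prop-melnikov}
There are infinitely many regular $n$ with $\mathcal{M}_n \neq 0$.
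\end{proposition}

\begin{proof}
Suppose that $\mathcal{M}_n = 0$ for all large regular $n$. Define
\[
\Xi(y,\beta) := \Res_{\xi = \xi_0(y)} g(B)_x\psi^2, \qquad \mathcal{I}(\beta) := \int_0^{2K}\Xi(y,\beta)\,dy.
\]
For real $y$, the function $e^{-\nu\xi}g(B)_x\psi^2$ is rational in $e^{2\kappa\xi}$ and has limits as $\re\xi \to \pm\infty$. Its only pole in $0 \leq \im\xi \leq \pi/\kappa$ is $\xi_0(y)$. Shifting the contour in (\ref{melnikov}) gives
\[
(1 - e^{i\pi\nu_n/\kappa})\mathcal{M}_n = -2\pi i\nu_n\mathcal{I}(\beta_n).
\]
Thus $\mathcal{I}(\beta_n) = 0$ for all large regular $n$.

\emph{Step 1: $\mathcal{I}$ vanishes at all three small roots of $N(\beta) = n$.} Let $\mathcal{C}$ be the boundary of the rectangle $|\re(y - y_*)| \leq K$, $0 \leq \im y \leq 2K'$. It encloses one zero of $\Theta(y-a)$ and one zero of $\Theta(y+a)$. Hence $\xi_0$ is single-valued near $\mathcal{C}$, and
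\[
F(\beta) := \oint_{\mathcal{C}}\Xi(y,\beta)\,dy
\]
is holomorphic in a punctured disc around $\beta = 0$.

On the vertical sides, $\ns^2(y - y_*) \in [k^2,1]$. We have $\lambda_3 - \lambda_0 > 1$ and $\sigma > 0$ in the bright case, and $\lambda_3 - \lambda_0 < k^2$ and $\sigma < 0$ in the dark case. By (\ref{chi}), $\chi' > 0$ on the vertical sides in both cases. Similarly, $\chi' \geq 0$ on the horizontal sides. Also $\chi(y + 2K) = \chi(y) + 2K$. Therefore $\chi$ maps $\mathcal{C}$ onto the boundary of a rectangle of width $2K$ and some height $h > 0$.

If $N(\beta) = n$, the integrals over the vertical sides cancel. Passing from the bottom side to the top side translates $(y,\xi_0(y))$ by a constant vector. This translation multiplies $\tau$ by the exponential of an affine function of $y$. It thus preserves $B$ and multiplies $\psi^2$ by a constant $\varrho$. By (\ref{exponent}), $|\varrho| = \exp(-\pi hn/K + \mathcal{O}(n^{1/3})) < 1$ for large $n$. Hence
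\begin{equation}
\label{FI}
F(\beta) = (1 - \varrho)\mathcal{I}(\beta), \quad \varrho \neq 1, \qquad \text{if } N(\beta) = n.
\end{equation}

Now move both vertical sides slightly inward, which does not change $F$. On the new contour, $|\re\chi - \chi_1| \leq K_1$ for some $\chi_1 \in \R$ and $K_1 < K$. Consider the holomorphic branch $\beta(N)$ with $\beta(n) = \beta_n$ in a half-plane $\re N \geq N_0$. By (\ref{exponent}), the residue $\Xi$ is $\exp(i\pi N\chi/K - 2\zeta\xi_0)$ times a polynomial in $\nu$ with bounded coefficients. Therefore $F_1(N) := e^{-i\pi N\chi_1/K}F(\beta(N))$ satisfies
\[
|F_1(N)| \leq C\exp\Big(C\re N + \frac{\pi K_1}{K}|\im N| + C|N|^{1/3}\Big).
\]
We argue as in Carlson's theorem. If $F_1 \not\equiv 0$, Carleman's formula \cite[Section 3.7]{Titchmarsh} gives, for the real zeros $N_0 + s$ of $F_1$,
\[
\sum_{1 < s < r}\Big(\frac1s - \frac{s}{r^2}\Big) \leq \frac{K_1}{K}\log r + \mathcal{O}(1), \qquad r \to \infty.
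\]
The regular integers alone contribute $\log r + \mathcal{O}(1)$ to the left side. Hence $F_1 \equiv 0$, and $F \equiv 0$ in the punctured disc. By (\ref{FI}), $\mathcal{I}$ vanishes at all three small roots of $N(\beta) = n$ for all large $n$.

\emph{Step 2: a descent contour.} For small $d > 0$, let $\Gamma$ be the path
\[
y = y_* + r - id\sgn(\sigma)|r|, \qquad |r| \leq K.
\]
It lies in the strip $|\im y| < K'$, except for the point $y_*$ in the bright case, where $\chi$ is regular. For $N \in \Z$, the function $\Xi$ is $2K$-periodic in this strip, so $\mathcal{I} = \int_\Gamma\Xi\,dy$. We claim that
\begin{equation}
\label{descent}
\im\big(\chi(y) - \chi(y_*)\big) \geq C^{-1}|r|^3 \quad \text{on } \Gamma.
\end{equation}
By symmetry, it suffices to take $r > 0$. By (\ref{chi}), $\sigma\chi'(y_* + r) < 0$ for $0 < r \leq K$ in the dark case and for $0 < r < K - \alpha$ in the bright case. As long as $r$ stays in this range and away from the pole of $\chi'$, the left side of (\ref{descent}) is $dr|\chi'(y_* + r)|(1 + \mathcal{O}(d))$. This settles the dark case.

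In the bright case, near the pole $y_b := y_* + K - \alpha$, the difference $\chi(y) - \chi(y_*)$ equals $\frac{1}{2\kappa}\log(y_b - y)$ plus an analytic function that is real on $y_* + \R$. Its imaginary part on $\Gamma$ is at least $dr/(2\kappa|y_b - y|) - Cd$, which is positive in a fixed small neighborhood of $y_b$. To the right of this neighborhood, the imaginary part is $\pi/(2\kappa) + \mathcal{O}(d)$. This proves (\ref{descent}) for a small fixed $d$.

\emph{Step 3: the scaling limit.} We write the residue as an integral over $|\varsigma| = 1$ in the variables
\[
y = y_* - \beta w, \qquad \Delta := \xi_0(y) - \xi = \sigma t - \chi(y) = \frac{\sigma\beta^3}{8}\varsigma.
\]
Near the compact arc $\{(y,\xi_0(y)) : y \in \Gamma\}$, the function $\tau$ is $\Delta$ times a nonvanishing holomorphic function. Hence $B = -2\chi''/\Delta - 2(\chi')^2/\Delta^2$ plus a holomorphic function. As $\beta \to 0$, formula (\ref{chi}) gives
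\[
\beta^2B \to -8\Big(\frac{w}{\varsigma} + \frac{w^4}{\varsigma^2}\Big), \qquad
\beta^3B_x \to 8\Big(\frac{1}{\varsigma} + \frac{6w^3}{\varsigma^2} + \frac{4w^6}{\varsigma^3}\Big),
\]
and
\[
\frac{\tau(y+\beta,\xi+\gamma)}{\tau(y,\xi)} = (1 + \mathcal{O}(\beta))\Big(1 + \frac{\chi(y) - \chi(y+\beta) + \beta - \gamma}{\Delta}\Big) \to 1 + \frac{2w(w-1)}{\varsigma}.
\]
On the whole contour, these three quantities are bounded by a fixed polynomial in $|w|$. By (\ref{smallbeta}), the exponent (\ref{exponent}) minus its value at $(y_*,\xi_0(y_*))$ tends to $2w + \frac23w^3 + \varsigma$. When $N = n$, its real part is at most $-C^{-1}|w|^3 + C(1 + |w|)$ by (\ref{descent}).

We let $n \to \infty$ along each of the three families of roots. After division by nonzero factors, only the leading term of $g$ survives. Dominated convergence and Step 1 give
\begin{equation}
\label{airy}
\int_{\Gamma_j} r_m(w)e^{2w + \frac23w^3}\,dw = 0, \qquad j = 0,1,2.
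\end{equation}
Here $\Gamma_0$ consists of two rays in two different sectors where $\re w^3 < 0$, and $\Gamma_j = e^{2\pi ij/3}\Gamma_0$.

The linear functionals of $r_m$ in (\ref{airy}) annihilate the range of $\partial_w + 2 + 2w^2$. For $j = 0,1$, their values on $1$ and $w$ form the Wronskian matrix at $s = 2$ of the two independent Airy functions $\int_{\Gamma_j}e^{sw + 2w^3/3}\,dw$. This matrix is invertible, so $r_m$ lies in the range. This contradicts Proposition \ref{prop-arith}.
\end{proof}

\section{Size of the tails}
\label{sec-tails}

The following theorem is our second main result. Part (i) is an application of the classical Gardner transformation \cite{Miura} and is included to make the alternative complete. For related explicit solutions, see \cite{Girotti,Weikard}.

\begin{theorem}
\label{th-tails}
Let $B$ be any bright or dark breather (\ref{breather}), let $g$ be a real polynomial, and let $f(u) = 3u^2 + \epsilon g(u)$. There are $\epsilon_0,\delta_0,C > 0$ such that the following holds for $0 < |\epsilon| \leq \epsilon_0$.
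\begin{itemize}
\item[(i)] If $\deg g \leq 3$, then (\ref{gkdv}) has a $C|\epsilon|$-continuation of $B$ that converges exponentially to periodic traveling waves as $\xi \to \pm\infty$.
\item[(ii)] If $\deg g \geq 4$, then every $\delta_0$-continuation $u$ of $B$ satisfies $\rho(u) \geq C^{-1}|\epsilon|$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of {\rm (i)}]
A change of frame and a rescaling of $u$, both $\mathcal{O}(\epsilon)$-close to the identity, reduce $f$ to $3u^2 + \mu u^3$ with $\mu = \mathcal{O}(\epsilon)$. By (\ref{lax}), the function $s := \psi_x/\psi$ solves $s_t - 6(s^2 + \lambda)s_x + s_{xxx} = 0$. Let $\varpi := \sqrt{-\lambda} = \beta^{-1} + \mathcal{O}(\beta)$. Then $2\varpi(\varpi + s)$ solves (\ref{gkdv}) with $\mu = 1/(2\lambda) = -\beta^2/2 + \mathcal{O}(\beta^4)$. After a small complex translation, this solution is
\[
u = 2\varpi\Big(\varpi - \zeta + \partial_x\log\frac{\tau(y + \beta/2,\,\xi + \gamma/2)}{\tau(y - \beta/2,\,\xi - \gamma/2)}\Big).
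\]
The functions $\varpi$, $\zeta$, $\gamma$ are odd and are real for real $\beta$. Hence $u$ is an analytic function of $\beta^2$ near zero and is real for both signs of $\beta^2$. Since $2\varpi(\varpi - \zeta) \to 2(k^2 - 1 + E/K)$, we have $u = B + \mathcal{O}(\beta^2)$ uniformly with all derivatives. As $\xi \to \pm\infty$, it converges exponentially to periodic functions of $y$.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
If the claim fails, there is a sequence of $\delta$-continuations with $\delta \to 0$, $\epsilon \to 0$, and $\rho := \rho(u) + \epsilon^2 = o(\epsilon)$. We omit the index of the sequence. The scaling and Galilean transformations of the KdV equation bring $(\tilde c,\tilde\sigma)$ to $(c,\sigma)$. They change $\delta$ and $\rho$ by bounded factors and replace $g$ by polynomials that converge to $g$, which does not affect the argument.

\emph{Step 1: approach to a traveling wave.} Let $(\Phi_*,\omega)$ be given by Proposition \ref{prop-waves} with $\iota_j = I_j(\bu)$. At some point with large $|\xi|$, the state $\bu(\xi)$ is within $\rho$ of an element of $\mathcal{P}$. The values of $I_0$ and $I_1$ at this element are $\iota_j + \mathcal{O}(\rho)$, so it is within $C\rho$ of a translate of $\Phi_*$. By (\ref{coercive}) and conservation, $\mathcal{E}(\bu(\xi)) \leq C\rho^2$ for all $\xi$.

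For $\xi \geq \xi_1$, with $\xi_1$ large and fixed, we write $\bu = S_\vartheta(\Phi_* + \bv)$ with $\bv$ small and $\ell(\bv) = 0$. The phase $\vartheta$ is $C^1$ because $\ell$ is smooth. In the next three formulas, $\mathcal{O}_1$ denotes terms bounded by $\varepsilon_1\|\bv\|$, where $\varepsilon_1$ is as small as we wish if $\xi_1$ is large and $\delta$, $\epsilon$ are small. We have
\[
\bv' + \vartheta'\partial_y\bv = \A\bv - (\vartheta' - \omega)\partial_y\Phi_* + \mathcal{O}_1.
\]
Applying $\ell$ gives
\[
\vartheta' - \omega = \ell^\sharp(\bv) + \mathcal{O}_1.
\]
As in (\ref{beq}), the bounded function $\bb := \tilde S_\vartheta\bv$ then satisfies
\[
\bb' = \A^\sharp\bb + \mathcal{O}_1.
\]
Duhamel's formula for $\Pi_s\bb$ and $\Pi_u\bb$, together with (\ref{coercive}), yields
\[
\|\bb(\xi)\| \leq C\rho + Ce^{-2\eta(\xi - \xi_1)} + C\varepsilon_1\int_{\xi_1}^\infty e^{-2\eta|\xi - s|}\|\bb(s)\|\,ds.
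\]
By iteration, $\|\bv\| + |\vartheta' - \omega| \leq C(\rho + e^{-\eta\xi})$.

Put $L := |\epsilon|^{-1/4}$, so that $e^{-\eta L} \leq \rho$. Let $u_+$ be the traveling wave with the state $\bu_+(\xi) := S_{\vartheta(L) + \omega(\xi - L)}\Phi_*$. Then
\begin{equation}
\label{approach}
\|\bu(\xi) - \bu_+(\xi)\| \leq C\big(\rho(1 + L - \xi) + e^{-\eta\xi}\big), \qquad 0 \leq \xi \leq L.
\end{equation}
By (\ref{close}), $\bu \to \bB$ locally uniformly. Hence (\ref{approach}) implies that $u_+ \to \phi(y + a)$ locally uniformly. The same argument for $\RR\bu(-\xi)$ gives a traveling wave $u_- \to \phi(y - a)$ and the analogue of (\ref{approach}) on $[-L,0]$.

\emph{Step 2: an exact identity.} We now use the coordinates $(\xi,t)$, in which $u$ is $T$-periodic in $t$. The Lax pair has the matrices
\[
\mathsf{U} = \begin{pmatrix} 0 & 1 \\ -\lambda - u & 0 \end{pmatrix}, \qquad
\mathsf{V} = \begin{pmatrix} u_x & 4\lambda + c - 2u \\ u_{xx} - (4\lambda + c - 2u)(\lambda + u) & -u_x \end{pmatrix}.
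\]
For a solution of (\ref{gkdv}), the only nonzero entry of $\mathsf{U}_t - \mathsf{V}_\xi + [\mathsf{U},\mathsf{V}]$ is the lower left one, and it equals $\epsilon g(u)_x$.

Take a solution of $\Psi_\xi = \mathsf{U}\Psi$ on the line $t = 0$ and extend it by $\Psi_t = \mathsf{V}\Psi$. Let $\tilde\Psi$ solve the same equation in $t$ with $\tilde\Psi(\xi,T) = \Psi(\xi,0)$, and define
\[
W(\xi) := \det\big(\Psi(\xi,0),\Psi(\xi,T)\big).
\]
The defect $\mathsf{R} := \Psi_\xi - \mathsf{U}\Psi$ vanishes at $t = 0$ and satisfies $\mathsf{R}_t = \mathsf{V}\mathsf{R} - \epsilon g(u)_x(0,\Psi_1)^{\rm T}$. Since $\mathsf{U}$ and $\mathsf{V}$ are traceless and $T$-periodic,
\begin{equation}
\label{identity}
W'(\xi) = \det(\tilde\Psi,\mathsf{R})\big|_{t=T} = -\epsilon\int_0^T g(u)_x\,\tilde\Psi_1\Psi_1\,dt.
\end{equation}
For $\bu \in C(\R,X)$, this computation is justified by mollifying $u$ in $t$. The additional error term tends to zero in $L^2(0,T)$, locally uniformly in $\xi$.

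\emph{Step 3: comparison with the traveling waves.} By Proposition \ref{prop-melnikov}, fix a large regular $n$ with $\mathcal{M}_n \neq 0$. Let $\lambda = \lambda(\beta)$, with imaginary $\beta$ in a small fixed neighborhood of $\beta_n$. All estimates below are uniform in $\beta$.

The Floquet multiplier $e^{-2K\zeta}$ of the cnoidal wave is not real. Hence the Schr\"odinger equations with the potentials $u_\pm(\cdot,0)$ have uniformly bounded fundamental matrices. They also have Floquet solutions $\Psi^\pm_{\rm per}$ whose multipliers $\mu_\pm$ tend to $e^{-2K\zeta}$. We normalize these solutions so that they converge to the asymptotic forms of $(\psi,\psi_x)|_{t=0}$ at $\pm\infty$. Let $\Psi^\pm$ be the solutions for the potential $u(\cdot,0)$ that agree with $\Psi^\pm_{\rm per}$ at $\xi = \pm L$. By (\ref{approach}) and Gronwall's inequality,
\[
|\Psi^\pm - \Psi^\pm_{\rm per}| \leq C(\rho L^2 + e^{-\eta|\xi|}), \qquad 0 \leq \pm\xi \leq L, \quad t = 0.
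\]
A solution for the potential $B(\cdot,0)$ is determined by its asymptotic form at either end. Therefore $\Psi^+$ and $\Psi^-$ both converge locally uniformly to $(\psi,\psi_x)$.

Let $W^\pm$ and $W^\pm_{\rm per}$ be the functions of Step 2 for $(u,\Psi^\pm)$ and $(u_\pm,\Psi^\pm_{\rm per})$. They differ by $\mathcal{O}(\rho)$ at $\xi = \pm L$. Integrating the difference of the identities (\ref{identity}), and using $\rho = o(\epsilon)$ and $\rho L^3 \to 0$, we obtain
\begin{equation}
\label{compare}
|W^\pm(\xi) - W^\pm_{\rm per}(\xi)| \leq C|\epsilon|e^{-\eta|\xi|} + o(\epsilon), \qquad 0 \leq \pm\xi \leq L.
\end{equation}
Let $\Lambda \to 2K$ be the spatial period of $u_\pm$. Since $W^\pm_{\rm per}(\xi + \Lambda) = \mu_\pm^2W^\pm_{\rm per}(\xi)$, we have
\begin{equation}
\label{Wper}
W^\pm_{\rm per}(\xi) = \frac{1}{\mu_\pm^2 - 1}\int_\xi^{\xi+\Lambda}(W^\pm_{\rm per})'(s)\,ds = \mathcal{O}(\epsilon).
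\end{equation}
In particular, $W^+(0) = \mathcal{O}(\epsilon)$.

\emph{Step 4: choice of $\beta$ and passage to the limit.} Let $\mathsf{M}$ be the real monodromy matrix of $\Psi_t = \mathsf{V}\Psi$ at $\xi = 0$. Consider the quadratic form $\mathsf{q}(\Psi) := \det(\Psi,\mathsf{M}\Psi)$ in the basis formed by $\Psi_0 := \Psi^+(0,0)$ and $\bar\Psi_0$. This basis is uniformly nondegenerate. The diagonal entries are $W^+(0)$ and its conjugate, and the off-diagonal entry is the real number $\re\det(\bar\Psi_0,\mathsf{M}\Psi_0)$.

In the limit, $\mathsf{M}\Psi_0 = e^{i\pi N\sgn\sigma}\Psi_0$ by (\ref{exponent}) and (\ref{psi}). The off-diagonal entry therefore converges uniformly to a nonvanishing multiple of $\sin\pi N(\beta)$, which changes sign at $\beta_n$. We choose $\beta \to \beta_n$ along the sequence so that this entry is zero. Then $\mathsf{q} = \mathcal{O}(\epsilon)$. Since $\Psi^+(0,0) - \Psi^-(0,0) \to 0$, it follows that
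\begin{equation}
\label{match}
W^+(0) - W^-(0) = o(\epsilon).
\end{equation}

In the limit, $\tilde\Psi_1 = (-1)^n\psi$. Put $A := -(-1)^n/|\sigma|$. By (\ref{melnikov}), (\ref{identity}), and (\ref{Wper}), we have locally uniformly in $\xi$
\[
\frac{(W^\pm)'(\xi)}{\epsilon} \to Ae^{\nu_n\xi}h_n(\xi), \qquad
\frac{W^\pm_{\rm per}(\xi)}{\epsilon} \to \frac{A}{\nu_n}e^{\nu_n\xi}h_n(\pm\infty).
\]
Combining these limits with (\ref{compare}) and (\ref{match}), we find for every $\xi > 0$ that
\[
e^{\nu_n\xi}h_n(+\infty) - e^{-\nu_n\xi}h_n(-\infty) - \nu_n\int_{-\xi}^\xi e^{\nu_ns}h_n(s)\,ds = \mathcal{O}(e^{-\eta\xi}).
\]
After integration by parts, the left side tends to $\mathcal{M}_n$ as $\xi \to \infty$. Hence $\mathcal{M}_n = 0$, a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{th-tails} assumes no continuity of $u$ in $\epsilon$, no symmetry, and no rate of convergence to the background. Since $\rho(u)$ is a lower limit over both ends, the tail cannot be removed on either side of the core.
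\end{remark}

\section{Conclusion}
\label{sec-concl}

All bright and dark KdV breathers on a cnoidal wave persist under small changes of the nonlinearity as global solutions that are time-periodic in a moving frame. The reason is that, at any breather speed, the finite band of the Lax spectrum contains no resonant mode, while all resonant modes in the semi-infinite band carry flux of one sign. Conservation of this flux keeps the tails small on the whole line.

What distinguishes the integrable case is the absence of tails. Among polynomial perturbations, a single breather without tails is enough to force the Gardner equation. For $f(u) = 3u^2 + \epsilon u^4$, for example, every KdV breather has a continuation for small $\epsilon$, and the smallest tail is of exact order $|\epsilon|$.

Our results are perturbative, and the constants are not claimed to be uniform as $k$ tends to $0$ or $1$ or as $\lambda_0$ tends to an end of its gap. The lower bound uses the polynomial form of $g$. We have not addressed the stability of the new solutions or the nonlocal dispersion of the conduit equation, which is the model for the experiments in \cite{Mao}.

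\end{document}
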